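\documentclass{amsart}
\usepackage{amssymb}

\title[The error term in the Goldbach mean value]{Size and oscillation of the
error term in the mean number of Goldbach representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}

\begin{document}
\begin{abstract}
Under the Riemann Hypothesis the error term in the mean number of Goldbach
representations is known to be $\mathcal{O}(x\log^3x)$. We lower the exponent
to $5/2$ outside an exceptional set obeying a Gaussian bound, and to $2$ on
average over dyadic intervals. We also prove unconditionally that the error
term takes values of both signs as large as
$x(\frac12e^{C_0}\log\log x+(\frac14-o(1))(\log\log\log x)^2)$, where $C_0$ is
Euler's constant.
\end{abstract}

\maketitle

\section{Introduction and Results}
The analytic study of Goldbach's conjecture leads to the weighted counting
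function $G(n)=\sum_{l+m=n}\Lambda(l)\Lambda(m)$, where $\Lambda$ is von
Mangoldt's function. Individual values of $G$ are hard to reach, but its mean is
governed by the non-trivial zeros $\rho$ of the Riemann zeta function. Define
$E(x)$ for $x\geq1$ by
\[
\sum_{n\leq x}G(n)=\frac{x^2}{2}+H(x)+E(x),\qquad
H(x)=-2\sum_\rho\frac{x^{1+\rho}}{\rho(1+\rho)}.
\]
Under the Riemann Hypothesis (RH), Fujii \cite{Fu} proved
$E(x)\ll(x\log x)^{4/3}$, and Bhowmik and Schlage-Puchta \cite{BS} proved
$E(x)\ll x\log^5x$. The best bound known to us is
\begin{equation}\label{eq:LZ}
E(x)\ll x\log^3x,
\end{equation}
due to Languasco and Zaccagnini \cite{LZ}, with other proofs in \cite{GY,GS}.
Goldston and Suriajaya \cite{GS} reach $x\log^2x$ by assuming, besides RH, a
pair correlation bound in a longer range than that of Montgomery's conjecture.
In the opposite direction it is shown in \cite{BS}, without any hypothesis, that
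$E(x)=\Omega(x\log\log x)$. That proof rests on large values of $G(n)$, for which
see also Prachar \cite{Pr} and Giordano \cite{Gi}, and gives no information on
the sign of $E(x)$.

We strengthen both the upper and the lower estimate. Throughout, $\log_2$ and
$\log_3$ are iterated logarithms and $C_0$ is Euler's constant.

\begin{theo}\label{thm:upper}
Assume RH. There is an absolute constant $c>0$ such that for all $X\geq2$
\begin{equation}\label{eq:sup}
\sum_{1\leq 2^j\leq X}\ \sup_{2^j\leq x<2^{j+1}}\frac{|E(x)|}{x}\ll\log^3X
\end{equation}
and
\begin{equation}\label{eq:exp}
\sum_{n\leq X}\frac1n\left(\exp\Big(\frac{c\,E(n)^2}{n^2\log^5X}\Big)-1\right)\leq1.
\end{equation}
\end{theo}

\begin{theo}\label{thm:lower}
Unconditionally, for every $\varepsilon>0$ and either sign there are infinitely
many integers $n$ with
\begin{equation}\label{eq:omega}
\pm\frac{E(n)}{n}\geq\frac{e^{C_0}}{2}\log_2n+\Big(\frac14-\varepsilon\Big)(\log_3n)^2.
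\end{equation}
Under RH, for either sign and every large $X$ there is an integer $n\in[X,2X]$
with $\pm E(n)/n\geq\frac12e^{C_0}\log_2n-\mathcal{O}(\log_3n)$.
\end{theo}

A single term of \eqref{eq:sup} or of \eqref{eq:exp} already gives
\eqref{eq:LZ}. The whole sum \eqref{eq:sup} shows that the bound $x\log^2x$ holds
on average over dyadic intervals, with no pair correlation hypothesis. Thus, if
$\omega(x)\to\infty$, then
\[
|E(x)|\leq\omega(x)\,x\log^2x\qquad\text{for all }x\in[2^j,2^{j+1}),
\]
apart from a set of $j$ of density zero. The estimate \eqref{eq:exp} gives a
saving in every interval. It implies, for all $X\geq2$ and $\lambda>0$,
\[
\#\{n\leq X:|E(n)|>\lambda n\log^{5/2}X\}\leq2Xe^{-c\lambda^2},
\qquad
\sum_{n\leq X}\frac{E(n)^2}{n^3}\ll\log^5X,
\]
whereas \eqref{eq:LZ} bounds the last sum by $\log^7X$.

The Hardy--Littlewood conjecture predicts that the largest jumps of $E$ have size
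$(e^{C_0}+o(1))n\log_2n$. The leading constant in \eqref{eq:omega} is therefore
the most that jumps can be expected to yield, and we believe that it is the true
one. The second term in \eqref{eq:omega} has a different source, namely pairs of
zeros of $\zeta$.

We do not lower the exponent in \eqref{eq:LZ} for every single $x$, and the
expected bound $E(x)\ll x\log_2x$ remains open. By \cite[Theorem~3]{GS}, an
argument that takes absolute values in the circle method cannot give
$o(x\log^3x)$ without also improving von Koch's error term in the prime number
theorem.

For Theorem~\ref{thm:upper} we use power series, as in \cite{LZ,GS}. We integrate
over the radius, in the spirit of the logarithmic mean values of Selberg
\cite{Se} and of Gallagher and Mueller \cite{GM}, and treat the dyadic arcs as the
terms of a lacunary series. For Theorem~\ref{thm:lower} we average the error term
itself over a residue class, a device of Erd\H{o}s and Shapiro \cite{ES} which
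P\'etermann \cite{Pe} applied to arithmetical convolutions. The choice of modulus
and the use of Gallagher's theorem are taken from \cite{BS}, and the use of
Diophantine approximation is Littlewood's \cite{Li}.

A formal proof of RH has recently been announced by Alp\"oge and Claude; see
\cite{Pi,Yu} for applications to Goldbach's problem. We do not rely on it.
Granting it, all our statements are unconditional and Lemma~\ref{Lem:falseRH} is
not needed.

\section{Proofs}
We write $\gamma=\Im\rho$, count zeros with multiplicity, and put
$e(\alpha)=e^{2\pi i\alpha}$. For $x\geq0$ and $\Re z>0$ let
\begin{align*}
\Psi(x)&=\sum_{n\leq x}\Lambda(n),\qquad\Delta(x)=\Psi(x)-x,\\
Q(x)&=\sum_{n\leq x}G(n)-2\int_0^x\Psi(t)\,dt+\frac{x^2}{2},\\
R(z)&=\sum_{n\geq1}(\Lambda(n)-1)e^{-nz}.
\end{align*}
The explicit formula for $\int_0^x\Psi$ \cite[Theorem~28]{In} and Chebyshev's
bound give
\begin{equation}\label{eq:EQ}
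E(x)=Q(x)+\mathcal{O}(x),\qquad Q(x)=Q([x])+\mathcal{O}(x)\qquad(x\geq1).
\end{equation}
Since $Q$ is the distribution function of the convolution square of $d\Delta$,
\begin{equation}\label{eq:conv}
\int_0^xQ(t)\,dt=\int_0^x\Delta(t)\Delta(x-t)\,dt.
\end{equation}
Moreover $Q(n)-n/2=\sum_{l+m\leq n}(\Lambda(l)-1)(\Lambda(m)-1)$, so that
\begin{equation}\label{eq:gen}
\sum_{n\geq1}\Big(Q(n)-\frac n2\Big)e^{-nz}=\frac{R(z)^2}{1-e^{-z}}.
\end{equation}

The kernel $K(t)=(\sin(t/2)/(t/2))^2$ exceeds $0.9$ on $[-1,1]$, and its Fourier
transform is $2\pi\max(0,1-|\xi|)$. Using it as a majorant we find, for summable
$c_\gamma$, real $v_0$ and $L>0$,
\begin{equation}\label{eq:fejer}
\int_{v_0}^{v_0+L}\Big|\sum_\gamma c_\gamma e^{i\gamma v}\Big|^2dv
\ll L\sum_{|\gamma-\gamma'|\leq1/L}|c_\gamma c_{\gamma'}|.
\end{equation}
Close pairs of zeros are controlled by a theorem of Montgomery
\cite[Corollary~1]{Mo}, which implies the next lemma.

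\begin{lemm}\label{Lem:pairs}
Assume RH and let $T\geq2$. There are $\mathcal{O}(T\log T)$ pairs of zeros with
$|\gamma|,|\gamma'|\leq T$ and $|\gamma-\gamma'|\leq1/\log T$.
\end{lemm}

From it we derive a mean value of $R$ over all scales at once.

\begin{lemm}\label{Lem:scales}
Assume RH. Let $X\geq2$, $|\tau|\leq\pi X$ and $N_0=\max(1,|\tau|/\pi)$. Then
\[
\int_{N_0}^X\Big|R\Big(\frac{1+i\tau}{N}\Big)\Big|^2\frac{dN}{N^2}\ll\log^2X.
\]
\end{lemm}
\begin{proof}
Put $U=2+|\tau|$ and $z=(1+i\tau)/N$. Then $|z|<4$, whence
$\sum_{n\geq1}e^{-nz}=1/z+\mathcal{O}(1)$. Also $\pi/2-|\arg z|\geq1/U$, so that
Stirling's formula gives
\[
\Gamma(s)z^{-s}\ll|z|^{-\sigma}(1+|t|)^{\sigma-1/2}e^{-|t|/U}
\qquad(s=\sigma+it,\ \sigma=\pm\tfrac12).
\]
In $\sum\Lambda(n)e^{-nz}=-\frac1{2\pi i}\int_{(2)}\frac{\zeta'}{\zeta}(s)\Gamma(s)z^{-s}ds$
we move the contour to $\sigma=-\frac12$, where $\zeta'/\zeta\ll\log(2+|t|)$. This
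yields
\[
R(z)=N^{1/2}\sum_\gamma c_\gamma N^{i\gamma}+\mathcal{O}(\log^2U),\qquad
c_\gamma=-\frac{\Gamma(\rho)}{(1+i\tau)^{\rho}}\ll U^{-1/2}e^{-|\gamma|/U}.
\]
As $N_0\asymp U$, the error term contributes $\mathcal{O}(1)$ to the integral. In
the main term put $N=e^v$. For an integer $m\geq0$ let $T=(m+1)U$, and cover
$[0,\log X]$ by intervals of length $\log T$. By \eqref{eq:fejer} and
Lemma~\ref{Lem:pairs},
\[
\int_0^{\log X}\Big|\sum_{mU\leq|\gamma|<T}c_\gamma e^{i\gamma v}\Big|^2dv
\ll(\log X+\log T)\frac{T\log T}{Ue^{2m}}\ll\frac{(m+1)^3}{e^{2m}}\log^2X.
\]
Summing over $m$ by Minkowski's inequality proves the lemma.
\end{proof}

The next lemma is a variant of Zygmund's inequality for lacunary series
\cite[Ch.~V]{Zy}; compare also \cite{CWW}. For $Y\geq1$ put $A_0(Y)=[-1/Y,1/Y]$ and
\[
A_k(Y)=\{\xi\in[-\pi,\pi]:2^{k-1}<Y|\xi|\leq2^k\}\qquad(k\geq1).
\]

\begin{lemm}\label{Lem:lac}
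Let $\Phi\in L^1[-\pi,\pi]$ satisfy $\Phi(-\xi)=\overline{\Phi(\xi)}$. Put
$F(n)=\int_{-\pi}^\pi\Phi(\xi)e^{in\xi}d\xi$ and $b_k=\int_{A_k(Y)}|\Phi|$. If $B>0$
and $\sum_kb_k^2\leq B^2$, then
\[
\sum_{|n|\leq2Y}\exp\Big(\frac{F(n)^2}{32B^2}\Big)\ll Y.
\]
\end{lemm}
\begin{proof}
Let $F_k$ be the part of $F$ coming from $A_k(Y)$. It is real and $|F_k|\leq b_k$.
Let $\mathcal K$ consist of those $k\geq1$ with $b_k>0$ in one residue class
modulo $3$. For real $\lambda$, convexity gives
\[
\exp\Big(\lambda\sum_{k\in\mathcal K}F_k(n)\Big)\leq
\prod_{k\in\mathcal K}\Big(\cosh\lambda b_k+\frac{\sinh\lambda b_k}{b_k}F_k(n)\Big).
\]
Expand the product. A term $F_{k_1}\cdots F_{k_m}$ with $m\geq1$ and
$k_1>\dots>k_m$ is an integral of exponentials $e^{in\xi}$, where
$\xi=\xi_1+\dots+\xi_m$ and $\xi_i\in A_{k_i}(Y)$. Here
$|\xi-\xi_1|\leq2^{k_1}/(7Y)\leq\frac27|\xi_1|$, so that
$5/(7Y)\leq|\xi|\leq9\pi/7$. By Poisson summation $\sum_nK(n/2Y)e^{in\xi}$ vanishes
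for such $\xi$, and equals $4\pi Y$ for $\xi=0$. Therefore
\[
\sum_{n\in\mathbb Z}K\Big(\frac n{2Y}\Big)\exp\Big(\lambda\sum_{k\in\mathcal K}F_k(n)\Big)
\leq4\pi Y\prod_{k\in\mathcal K}\cosh\lambda b_k
\leq4\pi Y\exp\Big(\frac{\lambda^2}2\sum_{k\in\mathcal K}b_k^2\Big).
\]
We combine the three residue classes by H\"older's inequality and use
$|\lambda F_0|\leq\frac12(1+\lambda^2B^2)$ to get
$\sum_{|n|\leq2Y}e^{\lambda F(n)}\ll Ye^{2\lambda^2B^2}$. Finally, put
$\lambda=t/(4B)$, multiply by $e^{-t^2/2}$ and integrate over $t\in\mathbb R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $1\leq Y=2^j\leq X$. Writing $z=1/N+i\xi$, define
\[
\Phi_j(\xi)=\frac1{2\pi}\int_Y^{2Y}\frac{R(z)^2}{1-e^{-z}}\,\frac{dN}{N^2},
\qquad b_{j,k}=\int_{A_k(Y)}|\Phi_j(\xi)|\,d\xi.
\]
By \eqref{eq:gen}, for $n\geq1$,
\[
F^{(j)}(n):=\int_{-\pi}^\pi\Phi_j(\xi)e^{in\xi}d\xi
=\Big(Q(n)-\frac n2\Big)\int_Y^{2Y}e^{-n/N}\frac{dN}{N^2}.
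\]
Hence, by \eqref{eq:EQ}, there is an absolute $C$ such that
\begin{equation}\label{eq:EF}
|E(x)|/x\leq C\big(|F^{(j)}([x])|+1\big)\qquad(Y\leq x<2Y).
\end{equation}
To estimate $b_{j,k}$ we use $|1-e^{-z}|\gg|z|$ and substitute $\tau=N\xi$. On
$A_k(Y)$ we have $|\tau|\leq\min(2^{k+1},\pi N)$ and $|1+i\tau|\gg2^k$. Thus
\[
b_{j,k}\ll2^{-k}\int_{|\tau|\leq2^{k+1}}\
\int\limits_{\substack{2^j\leq N\leq2^{j+1}\\N\geq|\tau|/\pi}}
\Big|R\Big(\frac{1+i\tau}{N}\Big)\Big|^2\frac{dN}{N^2}\,d\tau.
\]
The ranges of $N$ for different $j$ do not overlap, so Lemma~\ref{Lem:scales},
with $2X$ in place of $X$, gives $\sum_jb_{j,k}\ll\log^2X$ for each $k$. Since
$b_{j,k}=0$ once $2^{k-1}\geq\pi X$, it follows that
\[
\sum_{j,k}b_{j,k}\ll\log^3X,\qquad
\sum_{j,k}b_{j,k}^2\leq\sum_k\Big(\sum_jb_{j,k}\Big)^2\ll\log^5X.
\]
The first bound, \eqref{eq:EF} and $|F^{(j)}|\leq\sum_kb_{j,k}$ prove \eqref{eq:sup}.

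Now put $B_j^2=1+\sum_kb_{j,k}^2$, and $t_n=E(n)^2/(8CB_jn)^2$ for $Y\leq n<2Y$. By
\eqref{eq:EF} and Lemma~\ref{Lem:lac} we have $\sum_{Y\leq n<2Y}e^{t_n}/n\ll1$. The
argument of the exponential in \eqref{eq:exp} is $\theta_jt_n$, where
$\theta_j=64cC^2B_j^2/\log^5X$, and $\sum_j\theta_j\ll c$. If $c$ is small, then
$\theta_j\leq1$, and $e^{\theta_jt_n}-1\leq\theta_je^{t_n}$ by convexity. The left
side of \eqref{eq:exp} is then $\mathcal{O}(c)$, which is at most $1$ for a suitable $c$.
\end{proof}

The proof of Theorem~\ref{thm:lower} has three steps. We first show that $E$ lies
well above its local mean on the multiples of a suitable modulus, and well below
it on their predecessors. We then make the local mean large, with either sign.
Lastly we deal with the case that RH fails. The first step needs Gallagher's
prime number theorem \cite[Theorem~7]{Ga}, in a form contained in
\cite[Lemmas~4.1 and~4.3]{MV}. Let $\delta_\chi$ be $1$ for principal $\chi$ and $0$
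otherwise.

\begin{lemm}\label{Lem:Gal}
There are absolute constants $c_1,c_2>0$ such that for
$\exp(\log^{1/2}x)\leq P\leq x^{c_1}$
\[
\sum_{r\leq P}\ \sideset{}{^*}\sum_{\chi\bmod r}\ \max_{0\leq u\leq x}
\Big|\sum_{p\leq u}\chi(p)\log p-\delta_\chi u\Big|
\ll x\exp\Big(-c_2\frac{\log x}{\log P}\Big).
\]
The sum is over primitive characters, of which at most one is omitted. The omitted
character is quadratic, and its conductor $\tilde r$ satisfies $\tilde r\gg\log P$.
\end{lemm}

Call $w\in C^2(\mathbb R)$ \emph{admissible for $N$} if $w\geq0$, $w$ is supported in
$[1,3]$, $\int w=1$, and $|w|,|w'|,|w''|\leq\log^3N$. For such $w$ put
\[
I=I(N,w)=\frac1N\int Q(Nu)w(u)\,du,\qquad\mu=\int uw(u)\,du.
\]

\begin{lemm}\label{Lem:class}
Assume RH. Let $N$ be large and let $w$ be admissible for $N$. For either sign
there is an integer $n$ with $w(n/N)>0$ and
\[
\pm\frac{E(n)}n\geq\frac{e^{C_0}}2\log_2N\pm\frac I\mu-\mathcal{O}(\log_3N),
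\]
the implied constant being absolute.
\end{lemm}
\begin{proof}
We use Lemma~\ref{Lem:Gal} with $x=3N$ and $\log P=\log N/(\log_2N)^2$. Let $q$ be
the product of the primes up to $y=\frac12\log P$, except that, if $\tilde r$ exists
and divides this product, we remove the largest prime factor $p_1$ of $\tilde r$.
In that case $\tilde r$ is squarefree, so $p_1\gg\log\tilde r\gg\log y$. In both cases
$q\leq P=N^{o(1)}$, and Mertens' theorem gives
\begin{equation}\label{eq:q}
q/\varphi(q)=e^{C_0}\log y+\mathcal{O}(1)=e^{C_0}\log_2N+\mathcal{O}(\log_3N).
\end{equation}
Put $\Psi(u,\chi)=\sum_{n\leq u}\Lambda(n)\chi(n)$. The omitted character induces no
character modulo $q$, and prime powers and the primes dividing $q$ contribute
$\mathcal{O}(N^{1/2})$ for each $\chi$. Hence
\begin{equation}\label{eq:chars}
\sum_{\chi\bmod q}|\Psi(u,\chi)-\delta_\chi u|\ll N\log^{-10}N\qquad(0\leq u\leq3N).
\end{equation}

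Let $S$ be the $q$-periodic function on $\mathbb Z$ with $S(n)=n-(q+1)/2$ for
$1\leq n\leq q$. It has mean zero, and
\begin{equation}\label{eq:saw}
S(n)-S(n+1)=q\mathbf 1_{q\mid n}-1,\quad S(n+1)=-S(-n),\quad
S(n)=\sum_{a=1}^{q-1}\frac{e(an/q)}{1-e(a/q)}.
\end{equation}
Put $W(x)=w(x/N)$. For $n\asymp N$ we have $Q(n)\ll N\log^3N$ by
Theorem~\ref{thm:upper}, and
\[
Q(n)-Q(n-1)=G(n)-2\Psi(n-1)+n-\tfrac12=G(n)-n+\mathcal{O}(N^{1/2}\log^2N).
\]
The partial sums of $S$ are $\mathcal{O}(q^2)$, so $\sum S(n)nW(n)\ll N^{1+o(1)}$.
Summation by parts now gives
\begin{equation}\label{eq:parts}
\begin{split}
\sum_n(q\mathbf 1_{q\mid n}-1)Q(n)W(n)
&=\sum_nS(n)\big(Q(n)W(n)-Q(n-1)W(n-1)\big)\\
&=\sum_{l,m}\Lambda(l)\Lambda(m)S(l+m)W(l+m)+\mathcal{O}(N^{3/2+o(1)}).
\end{split}
\end{equation}
The terms with $(lm,q)>1$ contribute $\mathcal{O}(N^{1+o(1)})$. In the others we write
\begin{gather*}
S(l+m)=\sum_{\chi,\chi'\bmod q}\hat S(\chi,\chi')\chi(l)\chi'(m),\\
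\hat S(\chi,\chi')=\frac1{\varphi(q)^2}\sum_{l,m\bmod q}\overline{\chi(l)\chi'(m)}\,S(l+m).
\end{gather*}
Pairing $(l,m)$ with $(-l,-m)$ and using \eqref{eq:saw}, we find for the principal
character $\chi_0$ that $\hat S(\chi_0,\chi_0)=\frac12(q/\varphi(q)-1)$.

Although $S$ has size $q$, all its coefficients are small. To see this let
$g_a(\chi)=\sum_{l\bmod q}\overline{\chi(l)}e(al/q)$, let $r$ be the conductor of
$\chi$, and put $d=q/(a,q)$. Since $q$ is squarefree, the Chinese remainder theorem
shows that $|g_a(\chi)|$ equals $r^{1/2}\varphi(q)/\varphi(d)$ if $r\mid d$, and $0$
otherwise. Therefore
\[
\frac1{\varphi(q)^2}\sum_{a=1}^{q-1}\frac{|g_a(\chi)|^2}{|1-e(a/q)|}
\ll\sum_{\substack{d\mid q\\r\mid d}}\frac{rd\log q}{\varphi(d)^2}
\leq\Big(\frac q{\varphi(q)}\Big)^3\log q\ll\log^2N.
\]
By the last formula in \eqref{eq:saw} and Cauchy's inequality,
$\hat S(\chi,\chi')\ll\log^2N$. Next,
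\[
\sum_{l,m}\Lambda(l)\chi(l)\Lambda(m)\chi'(m)W(l+m)
=\int_0^\infty\!\!\int_0^\infty\Psi(u,\chi)\Psi(v,\chi')W''(u+v)\,du\,dv.
\]
Over the same quadrant $\iint|W''(u+v)|\ll\log^3N$ and $\iint uvW''(u+v)=\mu N^2$.
By \eqref{eq:chars}, the expression \eqref{eq:parts} thus equals
$\hat S(\chi_0,\chi_0)\mu N^2+\mathcal{O}(N^2\log^{-5}N)$.

The same argument applies to the class $n\equiv-1\pmod q$ if $S(n)$ is replaced by
$S(n+1)=-S(-n)$. This multiplies $\hat S(\chi,\chi')$ by $-\chi\chi'(-1)$, and so
reverses the sign of the main term. By \eqref{eq:EQ} and the bounds for $Q$ and $w'$
we have $\sum_nQ(n)W(n)=N^2(I+\mathcal{O}(1))$. With $a_+=0$ and $a_-=-1$ we arrive at
\[
\frac q{N^2}\sum_{n\equiv a_\pm\ (q)}Q(n)W(n)=I\pm\frac{\mu q}{2\varphi(q)}+\mathcal{O}(1),
\]
while
\[
\frac q{N^2}\sum_{n\equiv a_\pm\ (q)}nW(n)=\mu+\mathcal{O}(N^{-1+o(1)}).
\]
The quotient of the left sides is a mean of $Q(n)/n$ with non-negative weights.
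Since $I\ll\log^3N$ and $1\leq\mu\leq3$, the lemma follows from \eqref{eq:EQ} and
\eqref{eq:q}.
\end{proof}

From now on fix a smooth $w_0\geq0$, supported in $[1,2]$, with $\int w_0=1$.

\begin{lemm}\label{Lem:mean}
Assume RH. Then $I(N,w_0)\ll1$. Moreover, for either sign there is a sequence
$N\to\infty$, with weights $w$ admissible for $N$, along which $\mu\to2$ and
\[
\pm I(N,w)\geq\big(\tfrac12-o(1)\big)(\log_3N)^2.
\]
\end{lemm}
\begin{proof}
Let $D(u)=-\lim_{T\to\infty}\sum_{|\gamma|\leq T}u^\rho/\rho$. By the explicit
formulae in \cite[Ch.~IV]{In}, for almost all $u>0$,
\begin{equation}\label{eq:D}
D(u)=\begin{cases}
\Delta(u)+\log2\pi+\frac12\log(1-u^{-2}),&u>1,\\[3pt]
\log\frac1u-\sum_{n\leq1/u}\frac{\Lambda(n)}n-C_0-u+\frac12\log\frac{1+u}{1-u},&u<1.
\end{cases}
\end{equation}
Put $D_N(u)=N^{-1/2}\Delta(Nu)$ and $D_0(u)=D(u)$ for $0<u<3$, and let both vanish
elsewhere. Write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. Substituting $u=e^v$
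and applying \eqref{eq:fejer} on unit intervals, we have
\[
\int_0^3\Big|\sum_\gamma c_\gamma u^\rho\Big|^2du
\ll\sum_{|\gamma-\gamma'|\leq1}|c_\gamma c_{\gamma'}|
\ll\sum_\gamma|c_\gamma|^2\log|\gamma|
\]
for finite sums, and by Fatou's lemma for series converging almost everywhere. By
\eqref{eq:D} and Mertens' estimate, $\int_0^{3N}|D-\Delta|^2\ll N$. Hence
\begin{equation}\label{eq:L2}
\|D_N\|\ll1,\qquad
\|D_N-D_0\|^2\ll\frac1N+\sum_\gamma|N^{i\gamma}-1|^2\,\frac{\log|\gamma|}{\gamma^2}.
\end{equation}
Consider the symmetric bilinear form
\[
J(f,g)=-\iint f(u)g(v)w'(u+v)\,du\,dv,\qquad|J(f,g)|\leq\|f\|\,\|g\|\int|w'|.
\]
By \eqref{eq:conv} and integration by parts, $I=J(D_N,D_N)$. This proves the first claim.

Let $T$ be a large integer, and let $M\leq T\log T$ be the number of zeros with
$0<\gamma\leq T$. By Dirichlet's theorem there is an integer $1\leq m\leq T^M$ such
that $N=e^{mT}$ satisfies $|N^{i\gamma}-1|\leq2\pi/T$ whenever $|\gamma|\leq T$. Put
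\[
h=\frac{\log^2T}T,\qquad\ell=\log\frac1h,\qquad w(u)=\frac1hw_0\Big(\pm\frac{u-2}h\Big).
\]
Since $T\leq\log N\leq T^{M+1}$, the weight $w$ is admissible and
$\ell\geq(1-o(1))\log_3N$. Also $\mu=2+\mathcal{O}(h)$. It therefore suffices to show
that $I=\pm\frac12\ell^2+\mathcal{O}(\ell)$.

We first replace $D_N$ by $D_0$. By \eqref{eq:L2} the difference $A=D_N-D_0$
satisfies $\|A\|\ll h^{1/2}$, so $J(A,A)\ll1$. Setting $D_0$ equal to zero on $(0,h)$
and on $(1-h,1+h)$ changes it by $\mathcal{O}(h^{1/2}\ell)$ in norm. By \eqref{eq:D},
the function so obtained has supremum and total variation $\mathcal{O}(\ell)$. It
follows that $\|D_0(\cdot+t)-D_0\|\ll h^{1/2}\ell$ for $|t|\leq2h$. As $\int w'=0$
and $\int|w'|\ll1/h$,
\[
J(A,D_0)=-\int w'(t)\int A(u)\big(D_0(t-u)-D_0(2-u)\big)\,du\,dt\ll\ell.
\]
Thus $I=J(D_0,D_0)+\mathcal{O}(\ell)$.

Next we isolate the singularity at $u=1$. Write $D_0=f_0+f_1+f_2$, where
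\[
f_0(u)=\tfrac12\operatorname{sgn}(u-1)\log(4|u-1|)\,\mathbf 1_{|u-1|<1/4},\qquad
f_1=D_0\mathbf 1_{(0,1/2)}.
\]
By \eqref{eq:D}, $f_1$ is bounded and $f_2$ has bounded variation. The supports show
that $J(f_0,f_1)=J(f_1,f_1)=0$, and for $k=0,1,2$
\[
J(f_k,f_2)=\int\Big(\int f_k(u)w(u+v)\,du\Big)df_2(v)\ll\ell.
\]
It remains to evaluate $J(f_0,f_0)$. Let
$\operatorname{Cin}(x)=\int_0^x(1-\cos t)\,dt/t$, which is $\log(1+x)+\mathcal{O}(1)$
for $x>0$. Integration by parts gives
$\int f_0(1+v)e^{-i\xi v}dv=i\operatorname{Cin}(|\xi|/4)/\xi$, whence
\[
(f_0*f_0)(2+t)=-\frac1\pi\int_0^\infty\operatorname{Cin}^2(\xi/4)\cos(\xi t)\,\frac{d\xi}{\xi^2}.
\]
Integrating against $-w'(2+t)$ and putting $\eta=h\xi$ we obtain
\[
J(f_0,f_0)=\pm\frac1\pi\int_0^\infty\operatorname{Cin}^2\Big(\frac\eta{4h}\Big)\kappa(\eta)\frac{d\eta}\eta,
\qquad\kappa(\eta)=\int w_0(t)\sin(\eta t)\,dt.
\]
Here $\operatorname{Cin}(\eta/4h)=\ell+\mathcal{O}(1+|\log\eta|)$,
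$\kappa(\eta)\ll\min(\eta,1/\eta)$, and $\int_0^\infty\kappa(\eta)\,d\eta/\eta=\pi/2$.
So $J(f_0,f_0)=\pm\frac12\ell^2+\mathcal{O}(\ell)$, as required.
\end{proof}

The last lemma removes RH from \eqref{eq:omega}. Bhowmik and Ruzsa \cite{BR} used
power series to pass from a bound for the Goldbach mean to a zero-free
half-plane. Here only a one-sided bound is available.

\begin{lemm}\label{Lem:falseRH}
Let $1<a<2$. If, for one choice of sign, $\pm E(n)\leq n^a$ for all large integers
$n$, then $\zeta(s)\neq0$ for $\Re s>a/2$.
\end{lemm}
\begin{proof}
By \eqref{eq:EQ} we have $|Q(n)-n/2|\leq\mp(Q(n)-n/2)+\mathcal{O}(n^a)$. Insert this
in \eqref{eq:gen}, and note that $|1-e^{-z}|\leq|z|(1-e^{-x})/x$ for $x=\Re z$. This
gives
\begin{equation}\label{eq:oneside}
|R(z)|^2\leq\sqrt2\,R(x)^2+\mathcal{O}\big(\min(x^{-a},x^{-2})\big)\qquad(|\arg z|=\pi/4).
\end{equation}
Fix $\sigma\in(a/2,1)$. For $0<\varepsilon<1/10$ put
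$f(u)=R(e^{-u})e^{-\sigma u-\varepsilon u^2}$. Implied constants below do not depend
on $\varepsilon$. The function $f$ is holomorphic in $|\Im u|<\pi/2$, and since
$R(z)\ll1/\Re z$ it has Gaussian decay in $|\Im u|\leq\pi/4$. For real $u$ let
$v=u+\frac12\log2$. The quantity $R(e^{-v})^2e^{-2\sigma u-2\varepsilon u^2}$ is at
most $8f(v)^2$ if $v\leq1/\varepsilon$, and is $\mathcal{O}(e^{-2\sigma v})$ if
$v>1/\varepsilon$. As $8\sqrt2\,e^{\varepsilon\pi^2/8}<13$, \eqref{eq:oneside} yields
\[
\int_{\mathbb R}|f(u\pm i\pi/4)|^2du\leq13\int_{\mathbb R}f(u)^2du+\mathcal{O}(1)
\]
for both signs. Let $\hat f(t)=\int f(u)e^{-itu}du$. By Plancherel's theorem,
\begin{equation}\label{eq:cosh}
\int_{\mathbb R}|\hat f(t)|^2\big(\cosh(\pi t/2)-13\big)\,dt\leq\mathcal{O}(1).
\end{equation}
The bracket exceeds $40$ for $|t|\geq3$. For $|t|\leq3$ we use the Mellin transform
$Z(s)=-\Gamma(s)(\zeta'(s)/\zeta(s)+\zeta(s))$ of $R$, which gives
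\[
\hat f(t)=\frac1{2\pi i}\sqrt{\frac\pi\varepsilon}\int_{(2)}Z(s)
\exp\Big(\frac{(s-\sigma-it)^2}{4\varepsilon}\Big)ds.
\]
The function $Z$ has no pole with $\Re s>0$ and $|\Im s|\leq6$. We may thus move the
part $|\Im s|\leq6$ of the contour to $\Re s=\sigma$, where it contributes
$\mathcal{O}(1)$. On the rest of the contour $\Re(s-\sigma-it)^2\leq-5$. Hence
$\hat f(t)\ll1$ for $|t|\leq3$, and \eqref{eq:cosh} shows that $\int f^2\ll1$. Letting
$\varepsilon\to0$ we get $\int R(e^{-u})^2e^{-2\sigma u}du<\infty$. Since $R(e^{-u})$
decays faster than any exponential as $u\to-\infty$, the integral
$\int R(e^{-u})e^{-su}du$ continues $Z$ holomorphically to $\Re s>\sigma$. So $\zeta$
has no zero there, and $\sigma$ can be taken arbitrarily close to $a/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\zeta$ has a zero $\rho$ with $\Re\rho>\frac12$, choose $1<a<2\Re\rho$. By
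Lemma~\ref{Lem:falseRH}, each of the inequalities $\pm E(n)>n^a$ holds infinitely
often, which is stronger than \eqref{eq:omega}. If RH holds, \eqref{eq:omega} follows
from Lemma~\ref{Lem:class}, applied to the $N$ and $w$ of Lemma~\ref{Lem:mean},
because $N\leq n\leq3N$. The second assertion follows from the same two lemmas with
$N=X$ and $w=w_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} G. Bhowmik and I. Z. Ruzsa, Average Goldbach and the quasi-Riemann
hypothesis, \emph{Anal. Math.} 44 (2018), 51--56.
\bibitem{BS} G. Bhowmik and J.-C. Schlage-Puchta, Mean representation number of
integers as the sum of primes, \emph{Nagoya Math. J.} 200 (2010), 27--33.
\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, Some weighted norm
inequalities concerning the Schr\"odinger operators, \emph{Comment. Math. Helv.} 60
(1985), 217--246.
\bibitem{ES} P. Erd\H{o}s and H. N. Shapiro, On the changes of sign of a certain
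error function, \emph{Canad. J. Math.} 3 (1951), 375--385.
\bibitem{Fu} A. Fujii, An additive problem of prime numbers II, \emph{Proc. Japan
Acad. Ser. A} 67 (1991), 248--252.
\bibitem{Ga} P. X. Gallagher, A large sieve density estimate near $\sigma=1$,
\emph{Invent. Math.} 11 (1970), 329--339.
\bibitem{GM} P. X. Gallagher and J. H. Mueller, Primes and zeros in short intervals,
\emph{J. Reine Angew. Math.} 303/304 (1978), 205--220.
\bibitem{Gi} G. Giordano, On the irregularity of the distribution of the sums of
pairs of odd primes, \emph{Int. J. Math. Math. Sci.} 30 (2002), 377--381.
\bibitem{GS} D. A. Goldston and A. I. Suriajaya, On an average Goldbach
representation formula of Fujii, \emph{Nagoya Math. J.} 250 (2023), 511--532;
arXiv:2110.14250.
\bibitem{GY} D. A. Goldston and L. Yang, The average number of Goldbach
representations, in \emph{Prime Numbers and Representation Theory}, Lecture Series of
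Modern Number Theory 2, 2017.
\bibitem{In} A. E. Ingham, \emph{The Distribution of Prime Numbers}, Cambridge Univ.
Press, 1932.
\bibitem{LZ} A. Languasco and A. Zaccagnini, The number of Goldbach representations
of an integer, \emph{Proc. Amer. Math. Soc.} 140 (2012), 795--804.
\bibitem{Li} J. E. Littlewood, Sur la distribution des nombres premiers,
\emph{C. R. Acad. Sci. Paris} 158 (1914), 1869--1872.
\bibitem{Mo} H. L. Montgomery, The pair correlation of zeros of the zeta function,
\emph{Proc. Sympos. Pure Math.} 24 (1973), 181--193.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, The exceptional set in Goldbach's
problem, \emph{Acta Arith.} 27 (1975), 353--370.
\bibitem{Pe} Y.-F. S. P\'etermann, About a theorem of Paolo Codec\`a's and omega
estimates for arithmetical convolutions. Second part, \emph{Ann. Scuola Norm. Sup.
Pisa Cl. Sci.} (4) 17 (1990), 343--353.
\bibitem{Pi} J. Pintz, On Goldbach numbers in short intervals, arXiv:2612.46954.
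\bibitem{Pr} K. Prachar, On integers $n$ having many representations as sum of two
primes, \emph{J. London Math. Soc.} 29 (1954), 347--350.
\bibitem{Se} A. Selberg, On the normal density of primes in small intervals, and the
difference between consecutive primes, \emph{Arch. Math. Naturvid.} 47 (1943), 87--105.
\bibitem{Yu} H. Yu, Goldbach--Linnik and binary Hua--Goldbach problems with almost
equal primes under GRH, arXiv:2612.07562.
\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge
Univ. Press, 1959.
\end{thebibliography}

\end{document}
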